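\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal R}
\newcommand{\Sp}{\mathcal S}
\newcommand{\hc}{\hat c}
\title{Scalar curvature rigidity of conformally flat\\ and half conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Goette and Semmelmann asked whether a closed manifold is area-extremal for scalar
curvature when $0<{\rm Ric}<\frac12{\rm Scal}$. We give a positive answer, with
rigidity, for half conformally flat four-manifolds and for locally conformally
flat manifolds of dimension $n\not\equiv3$ mod $4$. In the remaining dimensions we
treat conformally round spheres with nonnegative Schouten tensor. We also show
that, for $n\geq6$, their comparison theorem only requires the curvature operator
to be $\lceil n/2\rceil$-nonnegative.
\end{abstract}

\section*{Introduction}

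Let $(M,g)$ be a closed Riemannian manifold with Ricci tensor $\rho$ and scalar
curvature $\kappa$. Following Gromov [Gr], one calls $g$ {\it length-extremal} if
every metric $\bar g\geq g$ with scalar curvature $\bar\kappa\geq\kappa$ has
$\bar\kappa=\kappa$, and {\it length-rigid} if every such metric equals $g$. One
defines {\it area-extremal} and {\it area-rigid} metrics in the same way, asking
for $\bar g\geq g$ only on $2$-vectors. Llarull [Ll] proved that round spheres of
dimension at least three are area-rigid. Goette and Semmelmann [GS2] extended this
to metrics with nonnegative curvature operator and nonzero Euler characteristic
which satisfy
\[
0<\rho<\frac{\kappa}{2}\,g. \tag{0.1}
\]
They observed that (0.1) is the natural condition for area-extremality among
nearby metrics, and asked in the introduction of [GS2] whether it always implies
area-extremality.

The answer is positive for K\"ahler metrics [GS1]. Among the other known criteria
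are those of Goette [Go] for connections with parallel skew torsion and
nonnegative curvature operator, of Li-Su-Wang [LSW] for strictly convex
hypersurfaces of odd dimension, and of Cecchini-Lockman-Tony-Zeidler [CLTZ] for
symmetric spaces. Bettiol and Goodman [BG] treat a large class of four-manifolds
with nonnegative sectional curvature. Wang and Xie [WX] treat certain manifolds
with boundary which are conformal to ones with nonnegative curvature operator.
Sun and Wang [SW] make no sign assumption and obtain an estimate with an error
term. The sharp results for the spinor twist rest on the nonnegativity of a
curvature operator, which is used to write the curvature term of the Lichnerowicz
formula as a sum of squares.

The purpose of this paper is to replace that sum of squares by a convexity
argument, and thereby to answer the question of Goette and Semmelmann in two
classical cases. We prove that (0.1) implies area-rigidity if $M$ is a half
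conformally flat four-manifold (Theorem 3.4), or if $M$ is locally conformally
flat of dimension $n\not\equiv3$ mod $4$ (Theorem 3.2). In both cases $\rho>0$
alone implies length-rigidity. No sign is imposed on the sectional curvature.

The argument runs as follows. For a map $f:N\to M$, the curvature term is affine
in each singular value of $df$ separately. When all singular values are $\pm1$,
it is conjugate, up to a scalar, to the Weitzenb\"ock operator of $M$ on
differential forms. So for length-nonincreasing maps it is an average of
conjugates of that operator, and the sharp estimate holds whenever the Bochner
technique applies to $M$. For area-nonincreasing maps, one more operator has to be
estimated. Combined with the work of Petersen and Wink [PW], this also shows that
for $n\geq6$ the theorem of [GS2] remains true if only the sum of the lowest
$\lceil n/2\rceil$ eigenvalues of the curvature operator is nonnegative
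(Theorem 5.1).

In dimensions $n\equiv3$ mod $4$ no index is available, and our result is
incomplete. There we use the spectral flow, as in [LSW], along a new path of
connections. This proves area-extremality for conformally round spheres with
nonnegative Schouten tensor (Theorem 4.1), a condition stronger than the
non-strict form of (0.1). We make no claim about the question of Goette and
Semmelmann for an unrestricted Weyl tensor.

The paper has five sections. Section 1 sets up the twisted Dirac operator.
Section 2 contains the convexity lemma and the general comparison theorem.
Section 3 treats conformally flat and half conformally flat manifolds, Section 4
odd dimensional spheres, and Section 5 partially nonnegative curvature operators.
Throughout, manifolds are closed, connected, oriented and of dimension $n\geq3$.

\section*{\S 1. The Weitzenb\"ock operator and twisted Dirac operators}

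This section fixes the notation. In a), we write the Weitzenb\"ock operator in
terms of two Clifford actions. In b), we recall the Dirac operator of a spin map.
In c), we list the cases in which an index forces it to have a kernel.

\subsection*{a). Two Clifford actions on the exterior algebra}

Let $V$ be an oriented Euclidean space with an oriented orthonormal basis
$e_1,\dots,e_n$. Let $\R$ be an algebraic curvature operator on $\Lambda^2V$, with
the sign for which the unit sphere has $\R={\rm id}$. Thus $\kappa=2\,{\rm tr}\,\R$.
Let $\mu_1\leq\mu_2\leq\cdots$ be its eigenvalues and $\xi_1,\xi_2,\dots$ an
orthonormal eigenbasis.

For $e\in V$, define operators on $\Lambda^*V$ by
\[
c(e)=e\wedge-\,i_e,\qquad \hc(e)=e\wedge+\,i_e. \tag{1.1}
\]
Put $c_i=c(e_i)$ and $\hc_i=\hc(e_i)$. These $2n$ operators anticommute, with
$c_i^2=-1$ and $\hc_i^2=1$, and they generate ${\rm End}(\Lambda^*V)$. For
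$\xi=\sum_{i<j}\xi_{ij}e_i\wedge e_j$, set $c(\xi)=\sum_{i<j}\xi_{ij}c_ic_j$ and
$\hc(\xi)=\sum_{i<j}\xi_{ij}\hc_i\hc_j$. Both are skew-adjoint, and $\hc(\xi)$
commutes with each $c_k$. If $\xi$ is decomposable, both have norm $|\xi|$.

We let $x\wedge y$ act on $V$ by
$z\mapsto\langle x,z\rangle y-\langle y,z\rangle x$. The induced derivation of
$\Lambda^*V$ is $L(\xi)=\frac12(c(\xi)-\hc(\xi))$. The {\it Weitzenb\"ock operator} is
\[
q=-\sum_\alpha\mu_\alpha L(\xi_\alpha)^2. \tag{1.2}
\]
It preserves degrees, commutes with the Hodge star, vanishes on $\Lambda^0$ and
$\Lambda^n$, and equals $\rho$ on $\Lambda^1$. On a manifold,
$(d+d^*)^2=\nabla^*\nabla+q$.

The first Bianchi identity gives (cf. [LM, Chap. II, \S8])
\[
\sum_\alpha\mu_\alpha c(\xi_\alpha)^2=\sum_\alpha\mu_\alpha\hc(\xi_\alpha)^2=-\frac\kappa2.
\tag{1.3}
\]
Expanding (1.2), we obtain
\[
q=\frac\kappa4+\sum_{i<j}c_ic_jF_{ij},\qquad
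F_{ij}=\frac12\,\hc\bigl(\R(e_i\wedge e_j)\bigr). \tag{1.4}
\]
Given a unit vector $e$, choose the basis so that $e_1=e$ and put
\[
A(e)=\sum_{j>1}c_1c_jF_{1j}. \tag{1.5}
\]
This self-adjoint operator depends only on $e$ and $\R$, and is linear in $\R$.

When $n=4$, we also use the involution $\hat\tau=-\hc_1\hc_2\hc_3\hc_4$. It commutes
with all $c_k$ and $\hc(\xi)$, maps $\Lambda^p$ to $\Lambda^{4-p}$, and equals the
Hodge star on $\Lambda^2$. Let $\Lambda^*_+V$ be its $+1$ eigenspace. The even part
of $\Lambda^*_+V$ is isomorphic to $\Lambda^0\oplus\Lambda^2_+$ and the odd part to
$\Lambda^1$. On these three summands, $q$ acts as
\[
0,\qquad \frac\kappa3-2W^+,\qquad \rho, \tag{1.6}
\]
where $W^+$ is the self-dual Weyl operator. Since $\hc(\xi)\hat\tau=\hc(*\xi)$,
\[
\hc(\xi)=0\ \hbox{ on }\Lambda^*_+V\quad\hbox{for }\xi\in\Lambda^2_-. \tag{1.7}
\]

\subsection*{b). The Dirac operator of a spin map}

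Let $f:(N,\bar g)\to(M,g)$ be a smooth map between $n$-manifolds which is
{\it spin}, that is, $w_2(TN)=f^*w_2(TM)$. The structure group of
$TN\oplus f^*TM$ then lifts to ${\rm Spin}(n)\times_{\{\pm1\}}{\rm Spin}(n)$. Let
the two factors act on $\Lambda^*{\bf R}^n$ with infinitesimal generators
$\frac12c(\xi)$ and $-\frac12\hc(\xi)$. We get a ${\bf Z}_2$-graded Euclidean bundle
$\Sp$ over $N$, with a connection induced by the two Levi-Civita connections. It
carries parallel Clifford actions $c$ of $TN$ and $\hc$ of $f^*TM$.

Let $D$ be the Dirac operator of $\Sp$ defined by $c$. This is a real form of the
operator used in [GS2]. When $n=4$, the involution $\hat\tau$ defines a parallel
subbundle $\Sp_+$, which $D$ preserves. When $N=M$ and $f={\rm id}$, we identify
$(TM,\bar g)$ with $(TM,g)$ by the positive symmetric isometry and take
$\Sp=\Lambda^*TM$. Then $D$ depends continuously on $\bar g$, and $D=d+d^*$ for
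$\bar g=g$.

Fix $x\in N$. Choose an orthonormal basis $\bar e_i$ of $T_xN$ and an oriented
orthonormal basis $e_i$ of $V=T_{f(x)}M$ such that
\[
f_*\bar e_i=\lambda_ie_i,\qquad\lambda_1\geq\cdots\geq\lambda_n\geq0. \tag{1.8}
\]
Thus $f$ is length-nonincreasing if $\lambda_1\leq1$ everywhere, and
area-nonincreasing if $\lambda_1\lambda_2\leq1$ everywhere. A full matrix algebra
has only one irreducible module. Hence there is an isometry $\Sp_x\simeq\Lambda^*V$
taking $c(\bar e_i)$ to $c_i$ and $\hc(e_i)$ to $\hc_i$, whatever the orientation
of the basis $\bar e_i$. For $n=4$ it takes $\Sp_{+,x}$ to $\Lambda^*_+V$. In these
terms the Lichnerowicz formula reads
\[
D^2=\nabla^*\nabla+\frac{\bar\kappa}4+K(\lambda),\qquad
K(\lambda)=\sum_{i<j}\lambda_i\lambda_j\,c_ic_jF_{ij}. \tag{1.9}
\]

\subsection*{c). Existence of harmonic spinors}

The following facts are known. Cases (i) and (ii) are used in [GS2], and the
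restriction to a half spinor bundle, as in (iii), is used in [BG].

\medskip\noindent{\bf Proposition 1.1.} {\it The operator $D$ has a nonzero kernel
in each of the following cases:

(i) $n$ is even and $\deg f\cdot\chi(M)\neq0$;

(ii) $n\equiv1$ mod $4$, $N=M$, $f={\rm id}$, and $\sum_ib_{2i}(M)$ is odd;

(iii) $n=4$, $N=M$, $f={\rm id}$, and $1-b_1(M)+b_2^+(M)\neq0$.

\noindent In case (iii), the kernel contains a nonzero section of $\Sp_+$.}

\medskip\noindent{\it Proof.} In case (i), the index of $D$ is
$\pm\deg f\cdot\chi(M)$ by the Atiyah-Singer theorem [GS2, proof of Theorem 2.4].

In case (ii), the volume element $\omega=c(\bar e_1)\cdots c(\bar e_n)$, formed with
an oriented basis, is odd, skew-adjoint and commutes with $D$. So $\omega D$ is a
real skew-adjoint elliptic operator on the even part of $\Sp$. The parity of the
dimension of its kernel is a homotopy invariant [AS]. Deforming $\bar g$ to $g$,
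we find that it is the parity of $\sum_ib_{2i}(M)$.

In case (iii), the same deformation shows that the index of $D$ on $\Sp_+$ is
$b_0+b_2^+-b_1$. Q.E.D.

\section*{\S 2. A comparison theorem under Bochner type conditions}

In a), we express $K(\lambda)$ as an average of conjugates of fixed operators. In
b), we deduce the comparison theorem on which all our results depend.

\subsection*{a). A convexity lemma}

In this subsection, $c_1,\dots,c_n$ are any anticommuting skew-adjoint operators
of square $-1$ on a Euclidean or Hermitian space, and the $F_{ij}$ are any
skew-adjoint operators commuting with all $c_k$. Define $K(\lambda)$ by (1.9), and put
\[
K=K(1,\dots,1),\qquad A=\sum_{j>1}c_1c_jF_{1j}.
\]
For $I\subset\{1,\dots,n\}$, let $c_I$ be the ordered product of the $c_i$ with
$i\in I$. For $\nu\in[0,1]^n$ and any operator $B$, set
\[
[B]_\nu=\sum_Ip_I(\nu)\,c_I^{-1}Bc_I,\qquad
p_I(\nu)=\prod_{i\in I}\frac{1-\nu_i}2\prod_{i\notin I}\frac{1+\nu_i}2. \tag{2.1}
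\]
The $p_I(\nu)$ are nonnegative with sum $1$, and each $c_I$ is an isometry.

\medskip\noindent{\bf Lemma 2.1.} {\it One has $A=\frac12(K-c_1^{-1}Kc_1)$. Let
$\lambda_1\geq\cdots\geq\lambda_n\geq0$ and $\lambda_1\lambda_2\leq1$. If
$\lambda_1\leq1$, then
\[
K(\lambda)=[K]_\lambda. \tag{2.2}
\]
If $\lambda_1>1$, put $s=\lambda_1^{-2}\in(0,1)$ and
$\nu=(1,\lambda_1\lambda_2,\dots,\lambda_1\lambda_n)\in[0,1]^n$. Then}
\[
K(\lambda)=[\,sK+(1-s)A\,]_\nu. \tag{2.3}
\]

\noindent{\it Proof.} Conjugation by $c_k$ changes the sign of $c_ic_jF_{ij}$ if
$k\in\{i,j\}$ and fixes it otherwise. This gives the formula for $A$. It also
shows that conjugation by $c_I$ multiplies $c_ic_jF_{ij}$ by
$\varepsilon_i\varepsilon_j$, where $\varepsilon_k=-1$ for $k\in I$ and
$\varepsilon_k=1$ for $k\notin I$. For the probability $p_I(\nu)$, the signs
$\varepsilon_k$ are independent with means $\nu_k$. Hence
\[
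[c_ic_jF_{ij}]_\nu=\nu_i\nu_j\,c_ic_jF_{ij},
\]
which proves (2.2). On the right of (2.3), the coefficient of $c_1c_jF_{1j}$ is
$\nu_j=\lambda_1\lambda_j$. For $1<i<j$, the coefficient of $c_ic_jF_{ij}$ is
$s\nu_i\nu_j=\lambda_i\lambda_j$. Q.E.D.

\subsection*{b). The comparison theorem}

We return to the setting of Section 1. Consider the following conditions, each
required at all points of $M$ and for all unit tangent vectors $e$:
\begin{itemize}
\item[(B)] $q\geq0$;
\item[(B$'$)] $q\geq0$, and $q\omega=q\,c(e)\omega=0$ implies $\omega=0$;
\item[(A)] $\kappa/4+A(e)\geq0$;
\item[(A$'$)] $\kappa/4+A(e)>0$.
\end{itemize}
If $q>0$ on $\Lambda^p$ for all $0<p<n$, then (B$'$) holds. Indeed
$\ker q=\Lambda^0\oplus\Lambda^n$, and $c(e)$ maps this space injectively into
$\Lambda^1\oplus\Lambda^{n-1}$. In that case $M$ is also a real homology sphere, by
the Bochner formula.

\medskip\noindent{\bf Theorem 2.2.} {\it Let $f:N\to M$ be a spin map with
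$\bar\kappa\geq\kappa\circ f$ and $\ker D\neq0$.

(i) Let $f$ be length-nonincreasing. If (B) holds, then
$\bar\kappa=\kappa\circ f$. If (B$'$) holds, then $f$ is a Riemannian covering.

(ii) Let $f$ be area-nonincreasing. If (B) and (A) hold, then
$\bar\kappa=\kappa\circ f$. If (B$'$) and (A$'$) hold, then $f$ is a Riemannian
covering.

If $n=4$ and $\ker D$ contains a nonzero section of $\Sp_+$, the conditions need
only hold on $\Lambda^*_+TM$.}

\medskip\noindent{\it Proof.} Put $H=(\kappa\circ f)/4+K(\lambda)$. By (1.4) and
Lemma 2.1, at each point of $N$,
\[
H=\begin{cases}
[q]_\lambda&\hbox{if }\lambda_1\leq1,\\[2pt]
\bigl[\,sq+(1-s)\bigl(\frac\kappa4+A(e_1)\bigr)\bigr]_\nu&\hbox{if }\lambda_1>1.
\end{cases} \tag{2.4}
\]
So $H\geq0$ in all cases of the theorem. Let $\psi\neq0$ satisfy $D\psi=0$. By (1.9),
\[
0=\int_N\Bigl(|\nabla\psi|^2+\frac{\bar\kappa-\kappa\circ f}4|\psi|^2
+\langle H\psi,\psi\rangle\Bigr). \tag{2.5}
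\]
All three terms are nonnegative, so they vanish. Thus $\psi$ is parallel and
nowhere zero, $\bar\kappa=\kappa\circ f$, and $H$ is nowhere positive definite.

If (A$'$) holds and $\lambda_1>1$ at some point, then (2.4) gives $H>0$ there,
which is impossible. So in both rigidity statements $\lambda_1\leq1$ everywhere.
Suppose that $\lambda_k<1$ at some point. Then $p_\emptyset(\lambda)$ and
$p_{\{k\}}(\lambda)$ are positive, and
\[
H\geq p_\emptyset(\lambda)\,q+p_{\{k\}}(\lambda)\,c_k^{-1}qc_k>0
\]
by (B$'$). This is again impossible. Hence $df$ is everywhere an isometry, and $f$
is a Riemannian covering.

For $n=4$, all operators in the proof preserve $\Lambda^*_+V$, so the argument can
be restricted to $\Sp_+$. Q.E.D.

\medskip\noindent{\bf Remark 2.3.} Conditions (B) and (A) describe the exact range
of the pointwise estimate $H\geq0$. Taking $\lambda=(1,\dots,1)$ shows that (B) is
necessary for it. In the area-nonincreasing case, taking
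$\lambda=(t,t^{-1},\dots,t^{-1})$ with $t\to\infty$ shows that (A) is necessary too.

\section*{\S 3. Conformally flat and half conformally flat manifolds}

In this section we answer the question of Goette and Semmelmann in the two cases
announced in the introduction. In a), we verify the conditions of Section 2 when
the Weyl tensor vanishes. In b) and c), we draw the global conclusions.

\subsection*{a). Curvature operators without Weyl part}

Let
\[
P=\frac1{n-2}\Bigl(\rho-\frac\kappa{2(n-1)}\Bigr) \tag{3.1}
\]
be the Schouten tensor, viewed as an endomorphism. The Weyl tensor vanishes if and
only if
\[
\R(x\wedge y)=Px\wedge y+x\wedge Py. \tag{3.2}
\]
Part (i) of the next lemma is the classical Bochner computation.

\medskip\noindent{\bf Lemma 3.1.} {\it Assume (3.2).

(i) If $\rho\geq0$, then (B) holds. If $\rho>0$, then $q>0$ on $\Lambda^p$ for
$0<p<n$.

(ii) If $0\leq\rho\leq\kappa/2$, then (A) holds. If $0<\rho<\kappa/2$, then (A$'$)
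holds.}

\medskip\noindent{\it Proof.} (i) Let the $e_i$ be eigenvectors of $\rho$, with
eigenvalues $\rho_i$, and let $P_i$ be the eigenvalues of $P$. By (1.2) and (3.2),
the basic $p$-vector $e_I$ is an eigenvector of $q$ with eigenvalue
\[
\sum_{i\in I,\,j\notin I}(P_i+P_j)
=\frac{(n-p)(n-p-1)\sum_{i\in I}\rho_i+p(p-1)\sum_{j\notin I}\rho_j}{(n-1)(n-2)}.
\tag{3.3}
\]
For $0<p<n$, both coefficients are nonnegative and at least one is positive.

(ii) We prove that $\|A(e)\|\leq\kappa/4$. The extreme points of the polytope
$\{0\leq\rho_i\leq1,\ \sum\rho_i=2\}$ have two entries $1$ and the others $0$. So
every $\rho$ with $0\leq\rho\leq\kappa/2$ is a nonnegative combination of
orthogonal projections of rank two. As $A(e)$ and $\kappa$ are linear in $\rho$,
we may assume that $\rho$ is such a projection. Then $\kappa=2$ and
$(n-2)P=\rho-\beta$, where $\beta=1/(n-1)$.

Choose the orthonormal basis with $e_1=e$ so that the range of $\rho$ is spanned
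by $e_3$ and $a=ue_1+u'e_2$, where $u^2+u'^2=1$. By (3.2),
\[
(n-2)\,\R(e_1\wedge e_j)=\begin{cases}
(1-2\beta)\,e_1\wedge e_2,&j=2,\\
(ua+(1-2\beta)e_1)\wedge e_3,&j=3,\\
(ua-2\beta e_1)\wedge e_j,&j\geq4.
\end{cases} \tag{3.4}
\]
These $2$-vectors are decomposable. Hence (1.5) gives
$2(n-2)\|A(e)\|\leq\varphi(u^2)$, where
\[
\varphi(v)=1-2\beta+\sqrt{(3-4\beta)v+(1-2\beta)^2}
+(n-3)\sqrt{(1-4\beta)v+4\beta^2}. \tag{3.5}
\]
For $n\neq4$, each term of $\varphi$ is nondecreasing on $[0,1]$. For $n=4$, the
function $\varphi$ is concave and $\varphi'(1)=\frac58-\frac12>0$. In all cases,
\[
\varphi(v)\leq\varphi(1)=(1-2\beta)+(2-2\beta)+(n-3)(1-2\beta)=n-2.
\]
Thus $\|A(e)\|\leq\frac12=\kappa/4$.

If the inequalities on $\rho$ are strict, write $\rho=\rho'+\varepsilon\,{\rm id}$,
where $\varepsilon>0$ is so small that $\rho'$ satisfies the weak inequalities.
The summand $\varepsilon\,{\rm id}$ contributes at most $\varepsilon/2$ to
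$\|A(e)\|$, and it contributes $n\varepsilon/4>\varepsilon/2$ to $\kappa/4$. Q.E.D.

\subsection*{b). Locally conformally flat manifolds}

\noindent{\bf Theorem 3.2.} {\it Let $(M,g)$ be locally conformally flat, of
dimension $n\not\equiv3$ mod $4$.

(i) If $\rho>0$, then $g$ is length-rigid.

(ii) If (0.1) holds, then $g$ is area-rigid.

\noindent If $n$ is even, more is true. A spin map $f:N\to M$ of nonzero degree
with $\bar\kappa\geq\kappa\circ f$ is a Riemannian covering, provided it is
length-nonincreasing in case (i), or area-nonincreasing in case (ii).}

\medskip\noindent{\it Proof.} By Lemma 3.1(i), condition (B$'$) holds and $M$ is a
real homology sphere. So $\chi(M)=2$ if $n$ is even, and $\sum_ib_{2i}(M)=1$ if
$n$ is odd. Proposition 1.1 gives $\ker D\neq0$. In case (ii), condition (A$'$)
holds by Lemma 3.1(ii). Now apply Theorem 2.2. Q.E.D.

\medskip\noindent{\bf Remark 3.3.} For $n\geq4$, the metrics in (ii) can have
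negative sectional curvatures. If $\rho$ is close to a projection of rank two,
then (3.2) is negative on the planes orthogonal to its range. Moreover, any
$\rho$ satisfying (0.1) occurs at a point of some conformally round metric
satisfying (0.1) everywhere. To see this, multiply the round metric by
$e^{2\chi h}$, where $h$ is a suitable quadratic form in normal coordinates and
$\chi$ is a logarithmic cutoff near the origin. Up to an arbitrarily small error,
the new Ricci tensor lies on the segment from the round one to $\rho$, and (0.1)
defines an open convex cone.

\subsection*{c). Four-manifolds}

In dimension four, one half of the Weyl tensor can be arbitrary. The orientation
may of course be reversed in the next statement.

\medskip\noindent{\bf Theorem 3.4.} {\it Let $(M,g)$ have dimension four.

(i) If $\rho>0$ and $W^+\leq\kappa/6$, then $g$ is length-rigid.

(ii) If $W^+=0$ and (0.1) holds, then $g$ is area-rigid.}

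\medskip\noindent{\it Proof.} The hypotheses of (ii) imply those of (i). Since
$\rho>0$, we have $b_1(M)=0$. By Proposition 1.1(iii), for every $\bar g$ the
kernel of $D$ contains a nonzero section of $\Sp_+$.

By (1.6), $q\geq0$ on $\Lambda^*_+V$, and $q>0$ on its odd part. So the kernel of
$q$ in $\Lambda^*_+V$ consists of even elements. As $c(e)$ is odd and injective,
(B$'$) holds on $\Lambda^*_+V$. This proves (i), by Theorem 2.2.

If $W^+=0$, the Weyl operator takes values in $\Lambda^2_-$. By (1.7), it does not
contribute to $A(e)$ on $\Lambda^*_+V$. Hence (A$'$) holds there by Lemma 3.1(ii),
and Theorem 2.2 gives (ii). Q.E.D.

\medskip\noindent{\bf Corollary 3.5.} {\it Let $M$ be a four-manifold with
$2\chi(M)+3\,{\rm sign}(M)>0$. Every conformal class on $M$ with $W^+=0$ and
positive Yamabe constant contains an area-rigid metric.}

\medskip\noindent{\it Proof.} Let $\rho_0$ be the trace-free Ricci tensor. When
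$W^+=0$, the Gauss-Bonnet and signature formulas give
\[
\int_M\Bigl(\frac{\kappa^2}{24}-\frac{|\rho_0|^2}2\Bigr)
=4\pi^2\bigl(2\chi(M)+3\,{\rm sign}(M)\bigr)>0.
\]
Chang, Gursky and Yang [CGY] proved that if this integral and the Yamabe constant
are positive, then the conformal class contains a metric satisfying (0.1). Apply
Theorem 3.4(ii) to that metric. Q.E.D.

\section*{\S 4. Conformally round spheres of odd dimension}

In this section, $n$ is odd and $g$ is a metric on $M=S^n$ such that $g_0=y^2g$ is
the unit round metric, for some smooth function $y>0$. We prove the following
result, which applies in particular when $n\equiv3$ mod $4$.

\medskip\noindent{\bf Theorem 4.1.} {\it Assume that $P\geq0$. Let $N$ be spin, and
let $f:N\to M$ be an area-nonincreasing map of nonzero degree with
$\bar\kappa\geq\kappa\circ f$. Then $\bar\kappa=\kappa\circ f$. If (0.1) holds, for
instance if $P>0$, then $f$ is an isometry.}

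\medskip In a), we construct a path between two flat connections which passes
through the Levi-Civita connection of $g$, and whose curvature is pointwise
dominated by $P$. In b), we use its spectral flow to find a harmonic spinor.

\subsection*{a). A path of connections}

Let $E=TM\oplus{\bf R}e$, where $e$ is a unit section. Let $\nabla$ be the sum of
the Levi-Civita connection of $g$ and the trivial connection. A section $Y$ of $E$
defines a metric connection
\[
\nabla^Y_X=\nabla_X+X\wedge Y. \tag{4.1}
\]
The curvature of $\nabla$ on $(X_1,X_2)$ is $-\R(X_1\wedge X_2)$, and
\[
[X_1\wedge Y,X_2\wedge Y]=\langle X_1,Y\rangle X_2\wedge Y
-\langle X_2,Y\rangle X_1\wedge Y+|Y|^2X_1\wedge X_2.
\]
Using (3.2), we find that the curvature of $\nabla^Y$ on $(X_1,X_2)$ is
\[
-(QX_1\wedge X_2+X_1\wedge QX_2), \tag{4.2}
\]
where $Q:TM\to E$ is given by
\[
QX=PX+\nabla_XY+\langle X,Y\rangle Y-\frac12|Y|^2X. \tag{4.3}
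\]

Set $Y_1=-\nabla\log y+ye$. By the transformation law of the Schouten tensor, its
$Q$ vanishes. Explicitly, the map $X+\zeta e\mapsto X/y-\zeta x$ over $x\in S^n$
identifies $(E,\nabla^{Y_1})$ with the trivial bundle $S^n\times{\bf R}^{n+1}$ and
its trivial connection.

Write $Y_1/|Y_1|^2=z+be$, with $z\in TM$ and $b>0$. For $t\in[-1,1]$, put
\[
Y_t=\frac{t^2z+tb\,e}{t^2|z|^2+b^2}. \tag{4.4}
\]
This is a smooth family, $Y_0=0$, and $Y_{-1}$ is the reflection of $Y_1$ in $TM$.
Let $Q_t$ be the tensor (4.3) of $Y_t$.

\medskip\noindent{\bf Lemma 4.2.} {\it For each $t\neq0$ there is a function
$\theta_t:M\to[0,1)$ such that $|Q_tX|=\theta_t|PX|$ for all $X\in TM$.}

\medskip\noindent{\it Proof.} For a nowhere zero section $Y$, put $Z=Y/|Y|^2$, and
let $\sigma$ be the reflection of $E$ in $Y^\perp$. Then
$\nabla_XY=|Z|^{-2}\sigma\nabla_XZ$, and (4.3) becomes
\[
QX=PX+|Z|^{-2}\sigma\Bigl(\nabla_XZ-\frac12X\Bigr). \tag{4.5}
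\]
Let $Z_t$ and $\sigma_t$ correspond to $Y_t$. Then $Z_t=z+(b/t)e=TZ_1$, where $T$ is
the parallel endomorphism which fixes $TM$ and multiplies $e$ by $1/t$. Since
$Q_1=0$,
\[
\nabla_XZ_t-\frac12X=T\Bigl(\nabla_XZ_1-\frac12X\Bigr)=-|Z_1|^2\,T\sigma_1PX.
\]
So $Q_t=JP$, where $J:TM\to E$ is given by
\[
J=1-\frac{|Z_1|^2}{|Z_t|^2}\,\sigma_tT\sigma_1. \tag{4.6}
\]
Put $\delta=|Z_t|^2-|Z_1|^2=b^2(t^{-2}-1)$ and $\theta_t=\delta/|Z_t|^2\in[0,1)$. On
tangent vectors orthogonal to $z$, the map $J$ is multiplication by $\theta_t$.

If $z\neq0$, identify the plane spanned by $z$ and $e$ with ${\bf C}$, so that
$z/|z|=1$ and $e=\sqrt{-1}$. On this plane $\sigma_t(w)=-\bar wZ_t^2/|Z_t|^2$. Hence
\[
|Z_1|^2\,T\sigma_1(1)=-T(Z_1^2)=-(Z_t^2+\delta),
\]
and therefore
\[
J(1)=1-\frac{\bar Z_t^2+\delta}{\bar Z_t^2}=-\frac{\delta}{\bar Z_t^2}.
\]
This vector has length $\theta_t$ and lies in the same plane. So $J$ is $\theta_t$
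times an isometric embedding. Q.E.D.

\subsection*{b). Proof of Theorem 4.1}

Let $\Sigma=\Sigma^+\oplus\Sigma^-$ be the complex spinor bundle of $E$, and let
$\nabla^t$ be the connection induced by $\nabla^{Y_t}$. Let $D_t$ be the Dirac
operator of $N$ with coefficients in $f^*(\Sigma^+,\nabla^t)$.

\medskip{\it Step 1. Some $D_t$ has a kernel.} The connection $\nabla^1$
trivializes $\Sigma^\pm$. Clifford multiplication by $e$ identifies
$(\Sigma^+,\nabla^{-1})$ with $(\Sigma^-,\nabla^1)$. So in this trivialization
$\nabla^1=d$ and $\nabla^{-1}=d+\gamma^{-1}d\gamma$ on $\Sigma^+$, where $\gamma(x)$
is Clifford multiplication by $-x\in{\bf R}^{n+1}$. The map $\gamma$ generates
$K^{-1}(S^n)$ [ABS]. The spectral flow of a path from $d$ to a gauge transform of
$d$ is given by the formula of [APS, \S7] and [Ge], as in [LSW]. It yields
\[
{\rm sf}\{D_t,\ -1\leq t\leq1\}
=\pm\int_N\widehat A(TN)\,f^*{\rm ch}(\gamma)=\pm\deg f\neq0. \tag{4.7}
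\]

{\it Step 2. For $t\neq0$, $D_t$ is invertible.} Formula (1.9) holds for $D_t$, with
$F_{ij}$ now the curvature of $\nabla^t$ on $(e_i,e_j)$. The operator
$K=\sum_{i<j}c_ic_jF_{ij}$ does not change when the bases $\bar e_i$ and $e_i$ are
transformed by the same orthogonal matrix. So we may estimate it in an eigenbasis
of $P$. A decomposable $2$-vector $\xi$ acts on spinors with norm $|\xi|/2$. Thus
(4.2), Lemma 4.2 and $P\geq0$ give
\[
\|K\|\leq\frac{\theta_t}2\sum_{i<j}(P_i+P_j)=\theta_t\,\frac\kappa4. \tag{4.8}
\]
By Lemma 2.1, $\|A\|\leq\|K\|$, and then $\|K(\lambda)\|\leq\theta_t\kappa/4$. If
$D_t\psi=0$, it follows that
\[
0\geq\int_N\Bigl(|\nabla\psi|^2
+\frac14\bigl((1-\theta_t)\kappa\bigr)\circ f\;|\psi|^2\Bigr).
\]
Here $\kappa=2(n-1)\,{\rm tr}\,P\geq0$. Also $\kappa\not\equiv0$, since $S^n$ has no
flat metric, and $f$ is onto. So $\psi$ is parallel and vanishes somewhere. Hence
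$\psi=0$.

\medskip{\it Step 3. Conclusion.} By Steps 1 and 2, $\ker D_0\neq0$. Now
$(\Sigma^+,\nabla^0)$ is the spinor bundle of $(M,g)$. The bundle
$\Sp\otimes{\bf C}$ is the sum of two copies of the bundle on which $D_0$ acts, and
$D=\pm D_0$ on them. Hence $\ker D\neq0$.

Finally, $\rho=(n-2)P+{\rm tr}\,P$ and $\kappa/2=(n-1)\,{\rm tr}\,P$. So $P\geq0$
implies $0\leq\rho\leq\kappa/2$, and $P>0$ implies (0.1). The theorem follows from
Lemma 3.1 and Theorem 2.2, since $S^n$ is simply connected. Q.E.D.

\section*{\S 5. Partially nonnegative curvature operators}

In this section the Weyl tensor is no longer assumed to vanish. Recall that $\R$
is {\it $k$-nonnegative} if $\mu_1+\cdots+\mu_k\geq0$, and {\it $k$-positive} if this
sum is positive. Put $k=\lceil n/2\rceil$. Goette and Semmelmann [GS2] work under
the assumption $\mu_1\geq0$.

\medskip\noindent{\bf Theorem 5.1.} {\it Let $(M,g)$ have $k$-nonnegative curvature
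operator. Let $f:N\to M$ be a spin map as in Proposition 1.1(i) or (ii), with
$\bar\kappa\geq\kappa\circ f$. Assume that $f$ is length-nonincreasing, or that
$n\geq6$ and $f$ is area-nonincreasing. Then $\bar\kappa=\kappa\circ f$.

If the curvature operator is $k$-positive, then the conditions on the Betti
numbers of $M$ hold automatically, and $f$ is a Riemannian covering.}

\medskip\noindent{\it Proof.} We use the weight argument of [PW]. Suppose that
$0\leq w_\alpha\leq w$ and $\sum_\alpha w_\alpha\geq kw$. Since $\mu_k\geq0$,
\[
\sum_\alpha\mu_\alpha w_\alpha
\geq\mu_k\sum_\alpha w_\alpha+w\sum_{\alpha\leq k}(\mu_\alpha-\mu_k)
\geq w\sum_{\alpha\leq k}\mu_\alpha. \tag{5.1}
\]

{\it Step 1. Conditions (B) and (B$'$).} This step is due to Petersen and Wink
[PW]. Let $\omega$ be a unit $p$-vector with $1\leq p\leq n/2$, and put
$w_\alpha=|L(\xi_\alpha)\omega|^2$. Writing $\xi_\alpha$ in normal form shows that
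$w_\alpha\leq p$. Formula (1.2) with $\R={\rm id}$ gives
$\sum w_\alpha=p(n-p)\geq kp$. By (5.1) and Hodge duality, $q\geq0$. If $\R$ is
$k$-positive, then $q>0$ on $\Lambda^p$ for $0<p<n$, so (B$'$) holds and $M$ is a
real homology sphere.

\medskip{\it Step 2. Conditions (A) and (A$'$) for $n\geq6$.} Fix a unit vector $e$
and a unit element $\psi\in\Lambda^*V$. Write $\xi_\alpha=\xi'_\alpha+\xi''_\alpha$,
with $\xi'_\alpha\in e\wedge V$ and $\xi''_\alpha\in\Lambda^2e^\perp$. Then
$A(e)=\frac12\sum\mu_\alpha c(\xi'_\alpha)\hc(\xi_\alpha)$. Put
\[
w_\alpha=\bigl|(c(\xi'_\alpha)-\hc(\xi_\alpha))\psi\bigr|^2+|\xi''_\alpha|^2.
\]
Since $c(\xi'_\alpha)^2=-|\xi'_\alpha|^2$, we get from (1.3) that
\[
\sum_\alpha\mu_\alpha w_\alpha=\kappa+4\langle A(e)\psi,\psi\rangle. \tag{5.2}
\]
The same identity holds for $\R={\rm id}$ with the same basis $\xi_\alpha$. In that
case $\|A(e)\|\leq(n-1)/2$, so
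\[
\sum_\alpha w_\alpha\geq(n-1)(n-2). \tag{5.3}
\]

Let $m=\lfloor(n-1)/2\rfloor$, $u=|\xi'_\alpha|$ and $v=|\xi''_\alpha|$, so that
$u^2+v^2=1$. The $2$-vector $\xi''_\alpha$ is a sum of at most $m$ orthogonal
decomposable ones. Hence $\|\hc(\xi_\alpha)\|\leq u+\sqrt m\,v$, and
\[
w_\alpha\leq(2u+\sqrt m\,v)^2+v^2.
\]
This quadratic form has trace $m+5$ and determinant $4$. Therefore
\[
w_\alpha\leq w:=m+5-\frac4{m+5}. \tag{5.4}
\]
For $n=6$ we have $kw=135/7<20$, and for $n=7$ we have $kw=30$. For $n\geq8$,
\[
kw\leq\frac{(n+1)(n+9)}4\leq(n-1)(n-2).
\]
So $kw\leq(n-1)(n-2)$ for all $n\geq6$. By (5.1)--(5.4), condition (A) holds, and
(A$'$) holds if $\R$ is $k$-positive.

The theorem now follows from Proposition 1.1 and Theorem 2.2. Q.E.D.

\section*{References}

{\small
\noindent[ABS] M. F. Atiyah, R. Bott and A. Shapiro, Clifford modules.
{\it Topology} 3 (1964), suppl. 1, 3--38.

\noindent[APS] M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and
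Riemannian geometry III. {\it Math. Proc. Cambridge Philos. Soc.} 79 (1976), 71--99.

\noindent[AS] M. F. Atiyah and I. M. Singer, The index of elliptic operators V.
{\it Ann. of Math.} 93 (1971), 139--149.

\noindent[BG] R. G. Bettiol and M. J. Goodman, Extremality and rigidity for scalar
curvature in dimension four. arXiv:2205.00543.

\noindent[CGY] S.-Y. A. Chang, M. J. Gursky and P. C. Yang, An equation of
Monge-Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci
curvature. {\it Ann. of Math.} 155 (2002), 709--787.

\noindent[CLTZ] S. Cecchini, S. Lockman, T. Tony and R. Zeidler, Scalar curvature
rigidity for compact symmetric spaces. arXiv:2612.31341.

\noindent[Ge] E. Getzler, The odd Chern character in cyclic homology and spectral
flow. {\it Topology} 32 (1993), 489--507.

\noindent[Go] S. Goette, Scalar curvature estimates by parallel alternating torsion.
{\it Trans. Amer. Math. Soc.} 363 (2011), 165--183.

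\noindent[GS1] S. Goette and U. Semmelmann, ${\rm Spin}^c$ structures and scalar
curvature estimates. {\it Ann. Global Anal. Geom.} 20 (2001), 301--324.

\noindent[GS2] S. Goette and U. Semmelmann, Scalar curvature estimates for compact
symmetric spaces. {\it Differential Geom. Appl.} 16 (2002), 65--78.

\noindent[Gr] M. Gromov, A dozen problems, questions and conjectures about positive
scalar curvature. arXiv:1710.05946.

\noindent[Ll] M. Llarull, Sharp estimates and the Dirac operator.
{\it Math. Ann.} 310 (1998), 55--71.

\noindent[LM] H. B. Lawson and M.-L. Michelsohn, {\it Spin Geometry.} Princeton
Univ. Press, 1989.

\noindent[LSW] Y. Li, G. Su and X. Wang, Spectral flow, Llarull's rigidity theorem in
odd dimensions and its generalization. {\it Sci. China Math.} 67 (2024), 1103--1114.

\noindent[PW] P. Petersen and M. Wink, New curvature conditions for the Bochner
technique. {\it Invent. Math.} 224 (2021), 33--54.

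\noindent[SW] Y. Sun and C. Wang, Gap phenomenon for scalar curvature.
arXiv:2501.01252.

\noindent[WX] J. Wang and Z. Xie, Scalar-mean rigidity beyond warped product spaces.
arXiv:2512.05769.
}

\end{document}
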